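\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\Vir{\operatorname{Vir}}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\ot}{\otimes}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Simplicity of Virasoro tensor products]{A short proof of the
simplicity criterion for tensor product weight modules over the
Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Guo and Zhao determined when the tensor product of a simple
highest weight Virasoro module with a simple intermediate series module
is simple, and when two such tensor products are isomorphic. We give
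short proofs of both theorems, treating all parameters at once. The
method is three-point Lagrange interpolation, which recovers the action
on the first tensor factor from the action on the tensor product.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Z$, $\N$ and $\C$ stand for the integers, the positive
integers and the complex numbers.

Let $\Vir$ be the Virasoro algebra, that is, the complex Lie algebra
with a basis consisting of a central element $C$ and elements $d_n$,
$n\in\Z$, which satisfy
$$[d_m,d_n]=(n-m)d_{m+n}+\delta_{m,-n}\frac{m^3-m}{12}C.$$
By Mathieu's theorem \cite{M}, a simple weight $\Vir$-module with
finite-dimensional weight spaces is a highest weight module, a lowest
weight module or an intermediate series module. H.~Zhang \cite{Z} found
simple modules with infinite-dimensional weight spaces among the tensor
products of highest weight modules with intermediate series modules.
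Chen, Guo and Zhao \cite{CGZ} then solved the simplicity problem and the
isomorphism problem for these tensor products. Radobolja \cite{R}
independently obtained the simplicity criterion for central charges
other than those of the minimal models. The ``shifting technique'' of
\cite{CGZ} was later carried over to related algebras, for instance in
\cite{LZ,Zx}.

The hard step in the criterion is to find highest weight vectors of the
first factor inside an arbitrary nonzero submodule. In \cite{CGZ} this
is done by an elimination that rests on a polynomial identity in two
variables, followed by inductions over the positive and negative parts
of $\Vir$. In \cite[Sect.~3]{R}, which completes an argument of
\cite{Z}, it is done by a descent that needs separate operators for
several special values of the parameters. The aim of this paper is to
replace these computations by one identity which does not involve the
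parameters. The same identity settles the isomorphism problem.

We first fix notation, following \cite{CGZ}. For $\a,\b\in\C$, the
\textbf{intermediate series module} $V_{\a,\b}$ has a basis $v_n$,
$n\in\Z$, with
$$d_mv_n=(\a+n+m\b)v_{m+n},\qquad Cv_n=0.$$
\textbf{We normalize the parameters by $0\le\mathfrak{Re}\,\a<1$ and
$\b\ne1$.} Put $V'_{0,0}=V_{0,0}/\C v_0$, and $V'_{\a,\b}=V_{\a,\b}$ for
all other pairs. Up to isomorphism, these are exactly the nontrivial
simple intermediate series modules. The image of $v_n$ in $V'_{\a,\b}$
is again written $v_n$. It is zero exactly when $\a+n=\b=0$, and the
nonzero $v_n$ form a basis.

Let $\Vir_\pm=\sum_{k\in\N}\C d_{\pm k}$ and $\U=U(\Vir_-)$, and let
$\U_{-p}$ be the component of degree $-p$ of $\U$, where $\deg d_k=k$.
The \textbf{Verma module} $M(c,h)$ is the free $\U$-module on a vector
$u$ with $\Vir_+u=0$, $d_0u=hu$ and $Cu=cu$. Its nonzero quotients are
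the \textbf{highest weight modules}, and $V(c,h)$ is the simple one. We
write $u$ also for the image of $u$ in a quotient. By Feigin and Fuchs
\cite{FF}, the maximal submodule of $M(c,h)$ is generated by at most two
singular vectors. Thus there are homogeneous $Q_1,Q_2\in\U$, possibly
equal or zero, such that
\begin{equation}\label{ann}
\{P\in\U\mid Pu=0\text{ in }V(c,h)\}=\U Q_1+\U Q_2.
\end{equation}

Let $P\mapsto P^*$ be the anti-automorphism of $\U$ with
$d_{-k}^*=-d_{-k}$. For $n\in\Z$, define a linear map $\phi_n:\U\to\C$
by the following equality in $V_{\a,\b}$:
\begin{equation}\label{phi}
P^*v_{n+p}=\phi_n(P)v_n,\qquad P\in\U_{-p}.
\end{equation}
The equality then holds in $V'_{\a,\b}$ too. On monomials it reads
$$\phi_n(d_{-k_r}\cdots d_{-k_1})
=\prod_{j=1}^r\bigl(k_j\b-\a-n-(k_1+\dots+k_j)\bigr),$$
so $\phi_n$ is the map used in \cite{CGZ}. Set
$$\Phi=\{n\in\Z\mid \phi_n(Q_1)=\phi_n(Q_2)=0,\text{ and }n\ne0
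\text{ if }(\a,\b)=(0,0)\}.$$
Finally, $W^{(n)}$ denotes the submodule of $V(c,h)\ot V'_{\a,\b}$
generated by the vectors $u\ot v_i$ with $i>n$. We shall prove the
following two results, which are Theorems 1 and 2 of \cite{CGZ}.

\begin{thm}\label{simplicity}
Let $c,h\in\C$, and let $\a,\b$ be normalized as above.
\begin{enumerate}[(a)]
\item The module $V(c,h)\ot V'_{\a,\b}$ is simple if and only if $\Phi$
is empty.
\item If $\Phi$ has a largest element $n$, then $W^{(n)}$ is the only
simple submodule of $V(c,h)\ot V'_{\a,\b}$. Its weights are the numbers
$h+\a+j$, $j\in\Z$, and each has infinite multiplicity.
\end{enumerate}
\end{thm}

\begin{thm}\label{isomorphism}
For arbitrary highest weight modules $V$ and $V_1$, the modules
$V\ot V'_{\a,\b}$ and $V_1\ot V'_{\a_1,\b_1}$ are isomorphic if and only
if $V\cong V_1$ and $V'_{\a,\b}\cong V'_{\a_1,\b_1}$.
\end{thm}

Our starting point is that $d_{l-s}d_s$ acts on $V_{\a,\b}$ as a
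polynomial of degree at most $2$ in $s$. This is known: it says that the
third order differentiators annihilate $V_{\a,\b}$, see Liu, L\"u and
Zhao \cite[Lemma 3]{LLZ} and Billig and Futorny \cite[Lemma 3.2]{BF}. In
\cite[Sect.~4]{LLZ} these operators are applied to the vectors $u\ot v$,
in order to distinguish the tensor products from other modules. Using
the annihilator of one factor to act on the other is also a familiar
idea, see \cite[Sect.~2]{LZ}. What we add is Lemma \ref{key}, which
gives the effect of such operators on an arbitrary vector. With it the
descent of \cite{Z,R} needs no case distinction, and Theorem
\ref{isomorphism} needs no further computation. The other half of the
criterion, Lemma \ref{jump}, is the corresponding argument of \cite{CGZ}
recast as a standard calculation of coinvariants. The idea of letting
singular vectors act on $V_{\a,\b}$ goes back to Feigin and Fuchs
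\cite{FF}.

The proofs use the PBW theorem, the simplicity of $V'_{\a,\b}$ and
\eqref{ann}. The last is needed only to state the criterion with two
polynomials; any homogeneous generators of the left ideal in \eqref{ann}
would do. The classification theorem of \cite{MZ}, on which part (b)
relies in \cite{CGZ}, is not needed.

Theorem \ref{simplicity} is proved in Sect.~2 and Theorem
\ref{isomorphism} in Sect.~3. Two illustrations are given in Sect.~4.

\section{Simplicity}

Let $V$ be any highest weight module, $A=V'_{\a,\b}$ and $T=V\ot A$. On
$T$ we have $d_k=a_k+b_k$, where
$$a_k=d_k\ot1,\qquad b_k=1\ot d_k.$$
Every $a_i$ commutes with every $b_j$, and each vector of $T$ is killed
by $a_i$ for all large $i$. Moreover,
\begin{equation}\label{nonzero}
\text{if $0\ne x\in T$, then $d_mx=b_mx\ne0$ for all large $m$.}
\end{equation}
Indeed, write $x=\sum_jw_j\ot v_j$ with all $w_j$ and $v_j$ nonzero. Then
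$b_mx=\sum_j(\a+j+m\b)w_j\ot v_{j+m}$, and $(\a+j,\b)\ne(0,0)$ for each
$j$ in the sum.

Given $k\in\Z$ and $r\in\N$, Lagrange interpolation provides numbers
$\lambda_r,\lambda_{r+1},\lambda_{r+2}$, depending only on $k$ and $r$,
such that $f(k)=\sum_{s=r}^{r+2}\lambda_sf(s)$ for every polynomial $f$
of degree at most $2$. For $m\in\Z$ put
$$\Omega^r_{m,k}=d_md_k-\sum_{s=r}^{r+2}\lambda_s\,d_{m+k-s}d_s
\in U(\Vir).$$

\begin{lem}\label{key}
Let $x\in T$ and $k\in\Z$, and take $r\in\N$ so large that
$a_ix=a_ia_kx=0$ for all $i\ge r$. Then
$$\Omega^r_{m,k}\,x=b_ma_kx=d_ma_kx\qquad\text{for all large $m$.}$$
\end{lem}

\begin{proof}
The coefficient in
$$d_{m+k-s}d_sv_j=(\a+j+s\b)\bigl(\a+j+s+(m+k-s)\b\bigr)v_{j+m+k}$$
is a polynomial of degree at most $2$ in $s$. Hence
$b_mb_k=\sum_s\lambda_sb_{m+k-s}b_s$. If $m\ge r$ and $m+k\ge2r+2$, the
choice of $r$ gives $b_ma_kx=d_ma_kx$ and
\begin{align*}
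d_md_kx&=b_ma_kx+b_mb_kx,\\
d_{m+k-s}d_sx&=b_{m+k-s}b_sx\qquad(s=r,\ r+1,\ r+2).
\end{align*}
Subtracting $\lambda_s$ times the second line from the first, for the
three values of $s$, proves the lemma.
\end{proof}

For the rest of this section $V=V(c,h)$.

\begin{lem}\label{tail}
Every nonzero submodule $W$ of $T$ contains $W^{(n)}$ for some $n$.
\end{lem}

\begin{proof}
Let $F_p=\sum_{0\le i\le p}\U_{-i}u\ot A$, with $F_{-1}=0$. Take the
least $p$ with $W\cap F_p\ne0$, and a nonzero weight vector $x$ in this
intersection. Let $k\in\N$. For large $m$ the vector $b_ma_kx$ lies in
$F_{p-1}$, and it lies in $W$ by Lemma \ref{key}. It is therefore zero,
and \eqref{nonzero} gives $a_kx=0$.

Since $V$ is simple, its only vectors killed by $\Vir_+$ are the
multiples of $u$. So $x\in u\ot A$, and the weight vector $x$ is a
multiple of some $u\ot v_j$. By \eqref{nonzero}, $d_mx$ is a nonzero
multiple of $u\ot v_{j+m}$ for all large $m$.
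\end{proof}

It remains to see where the chain
$\cdots\supseteq W^{(n-1)}\supseteq W^{(n)}\supseteq\cdots$ drops.

\begin{lem}\label{jump}
The union of the $W^{(n)}$ is $T$, and $W^{(n-1)}\ne W^{(n)}$ if and
only if $n\in\Phi$.
\end{lem}

\begin{proof}
Let $K=\Vir_-T$. From
$d_{-k}w\ot v=d_{-k}(w\ot v)-w\ot d_{-k}v$ we obtain, by induction on
the length of a monomial $P\in\U$,
\begin{equation}\label{move}
T=\sum_{i\in\Z}\U(u\ot v_i),\qquad
Pu\ot v\equiv u\ot P^*v\pmod K.
\end{equation}
The first formula shows that the $W^{(n)}$ exhaust $T$.

The span of the $u\ot v_i$ with $i>n$ is stable under $\Vir_+$, $d_0$
and $C$, so $W^{(n)}=\sum_{i>n}\U(u\ot v_i)$ by the PBW theorem. In view
of \eqref{move}, $W^{(n)}$ and $K$ thus have the same component of
weight $h+\a+n$, namely $\sum_{p\in\N}\U_{-p}(u\ot v_{n+p})$. Hence
$W^{(n-1)}=W^{(n)}$ if and only if $u\ot v_n\in K$.

Let $B=Q_1^*A+Q_2^*A$. We claim that $u\ot v\in K$ if and only if
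$v\in B$. One direction follows from \eqref{move}, since
$u\ot Q_i^*v\equiv Q_iu\ot v=0$. For the other, consider the linear map
$$T\to A/B,\qquad Pu\ot v\mapsto P^*v+B.$$
It is well defined by \eqref{ann}, because $(PQ_i)^*=Q_i^*P^*$. It kills
$K$, because $(d_{-k}P)^*v+P^*d_{-k}v=0$. As it sends $u\ot v$ to $v+B$,
the claim follows.

By \eqref{phi}, $B$ is spanned by the vectors $\phi_j(Q_i)v_j$, where
$j\in\Z$ and $i=1,2$. So $v_n\notin B$ exactly when $v_n\ne0$ and
$\phi_n(Q_1)=\phi_n(Q_2)=0$, that is, when $n\in\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simplicity}]
(a) If $\Phi$ is empty, then every $W^{(n)}$ equals $T$ by Lemma
\ref{jump}, and $T$ is simple by Lemma \ref{tail}. If $n\in\Phi$, then
the nonzero submodule $W^{(n)}$ is proper by Lemma \ref{jump}.

(b) Lemma \ref{jump} gives $W^{(N)}=W^{(n)}$ for all $N\ge n$. By Lemma
\ref{tail}, $W^{(n)}$ lies in every nonzero submodule, so it is the only
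simple submodule.

We have $(c,h)\ne(0,0)$, for otherwise $T\cong A$ would be simple,
contrary to (a). Hence
$d_kd_{-k}u=\bigl(\frac{k^3-k}{12}c-2kh\bigr)u\ne0$, and so
$d_{-k}u\ne0$, for all large $k$. Fix $j\in\Z$. For all large $k$, the
vectors
$$d_{-k}(u\ot v_{j+k})=d_{-k}u\ot v_{j+k}+u\ot d_{-k}v_{j+k}$$
belong to $W^{(n)}$ and have weight $h+\a+j$. They are linearly
independent, since their first terms are nonzero and lie in distinct
summands $\U_{-k}u\ot A$ of $T$, while their second terms lie in
$u\ot A$. Every weight of $T$ has the form $h+\a+j$, so the proof is
complete.
\end{proof}

\section{Isomorphism}

Now $V$ and $V_1$ are arbitrary highest weight modules with highest
weight vectors $u$ and $u_1$. Put $A=V'_{\a,\b}$ and
$A_1=V'_{\a_1,\b_1}$. Recall that \eqref{nonzero} and Lemma \ref{key} do
not require the first factor to be simple.

\begin{lem}\label{hom}
Every $\Vir$-homomorphism $\psi:V\ot A\to V_1\ot A_1$ commutes with
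$a_k$ and $b_k$ for all $k\in\Z$.
\end{lem}

\begin{proof}
Given $x$ and $k$, choose $r$ so that Lemma \ref{key} applies to both
$x$ and $\psi(x)$. The element $\Omega^r_{m,k}$ does not depend on the
module, so for all large $m$
$$d_m\psi(a_kx)=\psi(\Omega^r_{m,k}x)=\Omega^r_{m,k}\psi(x)
=d_ma_k\psi(x).$$
By \eqref{nonzero}, $\psi(a_kx)=a_k\psi(x)$. Then $\psi$ also commutes
with $b_k=d_k-a_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isomorphism}]
Only necessity needs proof. Let $\psi:V\ot A\to V_1\ot A_1$ be an
isomorphism. The eigenspaces of $b_0$ in $V\ot A$ are the spaces
$V\ot v_j$ with $v_j\ne0$. Under the operators $a_k$ and $C$, each of
them is a copy of $V$. By Lemma \ref{hom}, $\psi$ maps such a space
isomorphically onto an eigenspace of $b_0$ in $V_1\ot A_1$, whence
$V\cong V_1$. In particular, $u$ and $u_1$ have the same weight $h$.
The $h$-eigenspaces of $a_0$ are $u\ot A$ and $u_1\ot A_1$. So $\psi$
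maps the first onto the second and commutes with the $b_k$, whence
$A\cong A_1$.
\end{proof}

\section{Examples}

We close with one instance of the descent in Lemma \ref{tail} and one
instance of the criterion.

\begin{exa}
For $k\in\N$ and $r=k+1$, the interpolation coefficients are $3,-3,1$.
Thus
$$\Omega^{k+1}_{m,k}=d_md_k-3d_{m-1}d_{k+1}+3d_{m-2}d_{k+2}
-d_{m-3}d_{k+3}$$
is, up to sign, the third order differentiator of \cite{LLZ,BF}. Let
$x=d_{-1}u\ot v_{j+1}+\mu\,u\ot v_j$ with $\mu\in\C$. Since
$d_1d_{-1}u=-2hu$, Lemma \ref{key} gives
$$\Omega^2_{m,1}\,x=-2h(\a+j+1+m\b)\,u\ot v_{j+1+m}\qquad(m\ge5).$$
The constant $\mu$ has disappeared. This is why no special values of the
coefficients or the parameters have to be considered.
\end{exa}

\begin{exa}
Let $h=0$. Then $d_{-1}u=0$ in $V(c,0)$, and we may take $Q_1=d_{-1}$.
As $\phi_n(d_{-1})=\b-\a-n-1$, the module $V(c,0)\ot V'_{\a,\b}$ is
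simple whenever $\b-\a\notin\Z$. For $c=1$ we may also take
$Q_2=d_{-1}$, by \cite{FF}. In that case, if $\b-\a\in\Z$, then
$\Phi=\{\b-\a-1\}$, and $W^{(\b-\a-1)}$ is a proper simple submodule with
infinite-dimensional weight spaces. These facts, and the corresponding
calculations for $c=1/2$ and $c=-22/5$, are found in
\cite[Sect.~4]{CGZ} and \cite{R}.
\end{exa}

\end{document}
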